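\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title[Kronecker and plethysm coefficients beyond two rows]{A combinatorial interpretation for\\ Kronecker and plethysm coefficients beyond two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive combinatorial interpretation for the Kronecker coefficient $g(\lambda,\mu,\nu)$ when $\nu$ has at most four rows or Durfee square of size at most two, provided that $\mu_1$ exceeds $\lambda_1$ and $\mu_2$ by explicit amounts depending only on the rows of $\nu$ after the second. For two-row $\nu$ this proviso is no restriction. With no proviso, we interpret every plethysm coefficient $\langle s_\mu[s_\nu],s_\lambda\rangle$ in which $\lambda$ is a hook plus a row, and every coefficient of $h_n[h_k]$ at a shape with Durfee square of size two. The objects counted are marked forests of KOH trees. All three rules come from a cancellation theorem for fermionic sums with a negative source term.
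\end{abstract}
\maketitle

\section{Introduction}

The \emph{Kronecker coefficient} $g(\lambda,\mu,\nu)$ is the multiplicity of one irreducible $S_n$-module in the tensor product of two others. The \emph{plethysm coefficient} $a^\lambda_{\mu\nu}=\langle s_\mu[s_\nu],s_\lambda\rangle$ is the multiplicity of one Schur functor in the composite of two others. Stanley \cite[Problems~9 and~10]{Sta} asks for sets which these numbers count. Pak, Panova and Swanson \cite{PPS} found such sets, made of marked trees, for $a^\lambda_{\mu\nu}$ and for $g(\lambda,(n^k),(n^k))$ when $\lambda$ has at most two rows. Lauda and Panova \cite{LP} then treated every Kronecker coefficient in which one shape has at most two rows.

This paper extends both rules past two rows. For $\lambda,\mu,\nu\vdash n$, call $\tau=(\nu_3,\nu_4,\ldots)$ the \emph{tail} of $\nu$, and consider the \emph{gap condition}
\begin{equation}\label{eq:gap}
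\mu_1-\lambda_1\ \ge\ |\tau|+\tau_1,\qquad\qquad \mu_1-\mu_2\ \ge\ |\tau|+2\tau_1 .
\end{equation}

\begin{theorem}\label{thm:main-kron}
Suppose that \eqref{eq:gap} holds, and that $\ell(\nu)\le4$ or $\nu_3\le 2$. Then $g(\lambda,\mu,\nu)$ counts explicit tuples of three Littlewood--Richardson tableaux and two marked forests.
\end{theorem}

\begin{theorem}\label{thm:main-pleth}
Let $\mu,\nu$ be arbitrary and let $\lambda=(\lambda_1,\lambda_2,1^c)$ with $\lambda_2\ge1$, $c\ge 0$. Then $a^\lambda_{\mu\nu}$ counts an explicit set of marked forests.
\end{theorem}

\begin{theorem}\label{thm:main-durfee}
Let $\lambda\vdash nk$ have Durfee square of size two. Then $a^\lambda_{(n),(k)}$ counts an explicit set of marked forests.
\end{theorem}

Marked forests are defined in Section~\ref{sec:forests}, and the precise statements are Theorems~\ref{thm:kron}, \ref{thm:pleth} and~\ref{thm:durfee}. When $\tau$ is empty, \eqref{eq:gap} says only that $\mu_1\ge\lambda_1$, which can be arranged by symmetry. So Theorem~\ref{thm:main-kron} covers all the Kronecker coefficients in \cite{PPS,LP}. Likewise, the plethysm coefficients in \cite{PPS} are the case $c=0$ of Theorem~\ref{thm:main-pleth}, apart from the trivial one-row shape.

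The gap condition places no bound on $\nu_2$ or on the lengths of $\lambda$ and $\mu$. If $|\tau|=o(\sqrt n)$, it holds for almost all pairs $\{\lambda,\mu\}$ (Proposition~\ref{prop:generic}). It is nevertheless a real restriction: it excludes $\lambda=\mu$ when $\tau\neq\varnothing$, and we do not solve the unrestricted three-row problem. In fact, lowering both constants in the three-row case of \eqref{eq:gap} by any fixed amount would solve that problem (Remark~\ref{rem:sharp}).

Our starting point is a formula which separates the first two rows of $\nu$ from its tail. Write $\Omega=\sum_{m\ge0}h_m$, and for $a\in\mathbb Z$ put
\[
\chi_a=\frac{q^{a+1}-q^{-a-1}}{q-q^{-1}} .
\]
The $\chi_a$ with $a\ge0$ are the irreducible characters of $\mathrm{SL}_2$, and \emph{multiplicity} always refers to this basis.

\begin{lemma}\label{lem:extract}
The coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of $\chi_{\nu_1-\nu_2}$ in the coefficient of $s_\lambda[V]s_\mu[W]s_\tau[Z]$ in
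\[
\Omega\bigl[VW(\chi_1+Z)-\chi_1Z\bigr].
\]
\end{lemma}

For $Z=0$, the relevant coefficient is a positive sum of products of centered Gaussian polynomials, indexed by sequences of partitions called configurations \cite{Kir,KSS,LP}. The new difficulty is the factor $\Omega[-\chi_1Z]$, which has signs. We absorb it into the configurations by inserting extra nodes for the tail, one of which carries a \emph{negative} source term, or twist. Any choice of twists gives a signed identity (Proposition~\ref{prop:signed}). The main step is to show that its negative terms cancel, even in the presence of a negative twist (Theorem~\ref{thm:positive}). The marked trees of \cite{PPS} then turn each surviving product into a count.

Configurations and vacancy numbers are due to Kirillov and Reshetikhin \cite{KR}, and their use for principal specializations to \cite{GOS,Kir}. For nonnegative sources, the equality of signed and positive sums was conjectured in \cite{HKOTY} and proved by Di Francesco and Kedem \cite{DK1,DK2} using $Q$-systems. We follow their scheme of induction on the size of the parts, but derive the inductive step, one node at a time, from a Hall--Littlewood identity of Warnaar \cite{War}. Hall--Littlewood functions were applied to the KOH identity by Macdonald \cite{Mac89}. Other Kronecker rules include Blasiak's for one hook \cite{Bla}, the two-row rule of Ballantine and Orellana \cite{BO}, which also assumes a long first row, and Campbell's rules for a two-row shape and two hook-like shapes \cite{Cam}. The problem answered by Theorem~\ref{thm:main-pleth} was studied by Langley and Remmel \cite{LR}, who settled hooks and gave formulas for a special case of a hook plus a row.

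\section{Definitions and background}

Our notation follows \cite{Mac}. For a partition $\kappa$, let $m_j(\kappa)$ be the multiplicity of the part $j$, let $\bar\kappa=(\kappa_2,\kappa_3,\ldots)$, and put
\[
b(\kappa)=\sum_i(i-1)\kappa_i,\qquad Q_j(\kappa)=\sum_i\min(j,\kappa_i),\qquad
(\kappa|\rho)=\sum_j\kappa'_j\rho'_j=\sum_j m_j(\kappa)Q_j(\rho).
\]
Then $(\kappa|\kappa)=2b(\kappa)+|\kappa|$. Throughout, $t=q^2$, $(t;t)_m=(1-t)\cdots(1-t^m)$ and $\varphi_\kappa(t)=\prod_j(t;t)_{m_j(\kappa)}$.

\subsection{Coefficient extraction and odd variables}
Square brackets denote plethystic substitution. We have
\begin{equation}\label{eq:cauchy}
\Omega[VWZ]=\sum_{\alpha,\beta,\gamma}g(\alpha,\beta,\gamma)\,s_\alpha[V]s_\beta[W]s_\gamma[Z].
\end{equation}
For a finite list of variables $v$, put $\Delta(v)=\prod_{a<b}(1-v_b/v_a)$. By the bialternant formula, the coefficient of $s_\lambda$ in a symmetric polynomial $f(v)$ is the coefficient of $v^\lambda$ in $\Delta(v)f(v)$. Separating the first variable, we get that
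\begin{equation}\label{eq:firstrow}
\langle f,s_\mu\rangle \text{ is the coefficient of } w^{\mu_1}s_{\bar\mu}[\bar W] \text{ in } f[w+\bar W]\,\Omega[-\bar W/w].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Apply \eqref{eq:cauchy} with third alphabet $x_1+x_2+Z$, where $Z=z_1+\cdots+z_h$ and $h\ge\ell(\tau)$. We have
\[
\Delta(x_1,x_2,z)=(1-x_2/x_1)\,\Delta(z)\,\Omega[-(x_1^{-1}+x_2^{-1})Z].
\]
So $g(\lambda,\mu,\nu)$ is the coefficient of $x_1^{\nu_1}x_2^{\nu_2}$ in $(1-x_2/x_1)C$, where $C$ is the coefficient of $s_\lambda[V]s_\mu[W]s_\tau[Z]$ in $\Omega[VW(x_1+x_2+Z)-(x_1^{-1}+x_2^{-1})Z]$. This $C$ is a symmetric Laurent polynomial, homogeneous of degree $\nu_1+\nu_2$. Now set $(x_1,x_2)=(q,q^{-1})$.
\end{proof}

For plethysm coefficients we also need \emph{odd} variables $y,y_1,y_2$. Braces denote the plethystic substitution in which $p_r$ acts by $q\mapsto q^r$ and $y\mapsto(-1)^{r-1}y^r$, and likewise on $y_1,y_2$. Thus $s_\mu\{yA\}=y^{|\mu|}s_{\mu'}\{A\}$, and the map $f\mapsto f\{y\}$ sends $s_{(1^c)}$ to $y^c$ and every other Schur function to $0$. Put
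\[
\Lambda(y)=(1+qy)(1+q^{-1}y),\qquad H_k=h_k\{\chi_1+y\}=\chi_k+y\chi_{k-1}.
\]
The Berele--Regev factorization \cite{BR} gives
\begin{align}
s_\lambda\{\chi_1+y\}&=\Lambda(y)\,y^c\chi_{\lambda_1-\lambda_2}
&&\text{if }\lambda=(\lambda_1,\lambda_2,1^c),\ \lambda_2\ge1,\label{eq:BR1}\\
s_\lambda\{\chi_1+y_1+y_2\}&=\Lambda(y_1)\Lambda(y_2)\,s_{\tau'}(y_1,y_2)\,\chi_{\lambda_1-\lambda_2}
&&\text{if }\lambda=(\lambda_1,\lambda_2,\tau),\ \lambda_2\ge2\ge\tau_1.\label{eq:BR2}
\end{align}
The left sides vanish when $\lambda_3\ge2$ and when $\lambda_3\ge3$, respectively. Similarly, $s_\lambda\{1+y\}$ is $y^c(1+y)$ for a hook with $c+1$ rows, and is $0$ for a non-hook.

\subsection{Computational complexity}
A function is in $\SP$ if it counts witnesses of polynomial size that can be checked in polynomial time. This is a common formal test of a combinatorial interpretation, and we apply it with input in unary. The family in Theorem~\ref{thm:main-kron} contains the two-row coefficients, which are $\SP$-hard \cite{LP}, and our rule puts the whole family in $\SP$ (Corollary~\ref{cor:sharpP}). The coefficients in Theorems~\ref{thm:main-pleth} and~\ref{thm:main-durfee} can be computed in polynomial time from a specialization to boundedly many variables. For them, as in \cite{PPS}, the content of the theorems is the explicit set being counted.

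\section{Binomial identities and forests}

\subsection{KOH trees and marked forests}\label{sec:forests}
For $p\in\mathbb Z$ and $m\ge0$, define
\[
B(p,m)=h_m[\chi_p]=\prod_{a=1}^m\frac{\chi_{p+a-1}}{\chi_{a-1}} .
\]
For $p\ge0$ this is the centered Gaussian polynomial $q^{-pm}\binom{p+m}{m}_t$. Note that $B(p,1)=\chi_p$, that $B(-1,m)=0$ for $m\ge1$, and that $e_m[\chi_p]=B(p-m+1,m)$. The following objects come from \cite{PPS}; they record the recursion in the KOH identity \cite{OHa,Zei}.

\begin{definition}
Let $p\ge0$ and $m\ge1$. A \emph{KOH tree} of type $(p,1)$ is a leaf labeled $p$. For $m\ge2$, a KOH tree of type $(p,m)$ has a root labeled by some $\kappa\vdash m$ and, for each distinct part $j$ of $\kappa$ in increasing order, a subtree of type $\bigl((p+2)j-2Q_j(\kappa),\,m_j(\kappa)\bigr)$. The first entry of each type must be nonnegative.

A \emph{marked forest} on a list of types consists of a KOH tree of each type, together with one integer for each leaf. If the leaf labels are $a_1,\ldots,a_l$ from left to right, these integers must satisfy
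\[
0=k_1\le\cdots\le k_l,\qquad k_{i+1}-k_i\le\min\{a_1+\cdots+a_i-2k_i,\ a_{i+1}\}.
\]
The \emph{value} of the forest is $a_1+\cdots+a_l-2k_l$. The empty list has one marked forest, of value $0$.
\end{definition}

\begin{lemma}[{\cite[Proposition~3.4 and Lemma~4.2]{PPS}}]\label{lem:PPS}
If all $p_i\ge0$, the multiplicity of $\chi_M$ in $\prod_iB(p_i,m_i)$ is the number of marked forests of value $M$ on the list $((p_i,m_i))_i$.
\end{lemma}

Indeed, the KOH identity writes $B(p,m)$ as the sum over trees of the product of $\chi_a$ over the leaf labels $a$, and the marks iterate the Clebsch--Gordan rule.

A \emph{Gaussian sum} is a finite indexed sum of products as in Lemma~\ref{lem:PPS}. A marked forest \emph{of} a Gaussian sum is an index together with a marked forest on the corresponding list. So the marked forests of value $M$ count the multiplicity of $\chi_M$ in the sum.

\begin{remark}\label{rem:size}
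A child of a vertex of type $(p,m)$ has type $(p',m')$ with $p'm'\le pm$, and the numbers $m'$ sum to at most $m$. If $m'=m$, then $p'\le p-2$. Hence a KOH tree of type $(p,m)$ has at most $m$ leaves and depth at most $m(pm+1)$.
\end{remark}

\subsection{Twisted configurations}

\begin{definition}\label{def:config}
Fix a finite interval of integers, called \emph{nodes}. To each node $i$ attach a \emph{size} $n_i\ge0$ and a \emph{twist} $\eps_i\in\mathbb Z$. A \emph{configuration} is a sequence $\kappa$ of partitions $\kappa^i\vdash n_i$. Outside the interval, set $n_i=0$ and $\kappa^i=\varnothing$. The \emph{vacancy numbers} and the \emph{weight} of $\kappa$ are
\[
P^i_j=\eps_ij+Q_j(\kappa^{i-1})-2Q_j(\kappa^i)+Q_j(\kappa^{i+1}),\qquad
\wt(\kappa)=\prod_{i}\prod_{j\ge1}B\bigl(P^i_j,m_j(\kappa^i)\bigr).
\]
We call $\kappa$ \emph{admissible at $i$} if $P^i_j\ge0$ for every part $j$ of $\kappa^i$, and \emph{admissible} if this holds at every node. The \emph{height} of $\kappa$ is its largest part. Let $N$ be the total weight of all configurations, admissible or not.
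\end{definition}

The total weight of a set of admissible configurations is a Gaussian sum, with factors listed in lexicographic order of $(i,j)$. Put $d_i=n_{i-1}-2n_i+n_{i+1}$. If $j$ is at least the height of $\kappa$, then $P^i_j=\eps_ij+d_i$.

We specify sizes by a \emph{shape} $(\theta,\omega)$, where $\theta\in\mathbb Z^r$ and $\omega\in\mathbb Z^s$ have the same sum $n\ge0$, and all entries other than $\theta_1,\omega_1$ are nonnegative. The nodes are $-r<i<s$, and
\[
n_{-i}=\theta_{i+1}+\cdots+\theta_r,\qquad n_i=\omega_{i+1}+\cdots+\omega_s\qquad(i\ge0).
\]
Then $d_{-i}=\theta_i-\theta_{i+1}$ and $d_i=\omega_i-\omega_{i+1}$ for $i\ge1$. In a shape, the empty partition is written as the vector $(0)$. Twists that are not mentioned are zero.

\subsection{The signed identity}
Let $\mathsf P_\kappa$ be the Hall--Littlewood function with parameter $t$. Warnaar \cite[Theorem~1.1]{War} proved that
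\begin{equation}\label{eq:warnaar}
\sum_{\kappa,\rho}t^{\,b(\kappa)+b(\rho)-(\kappa|\rho)}\,\mathsf P_\kappa[X]\,\mathsf P_\rho[Y]=\Omega\bigl[X+Y+(t^{-1}-1)XY\bigr].
\end{equation}
Define $G_\kappa[A;t]=t^{-b(\kappa)}\varphi_\kappa(t)\,\mathsf P_\kappa[A/(1-t)]$. This is a homogeneous symmetric function of $A$ of degree $|\kappa|$, and $G_\varnothing=1$.

\begin{lemma}\label{lem:transfer}
For every partition $\rho$,
\begin{equation}\label{eq:transfer}
\sum_\kappa\frac{t^{(\kappa|\kappa)-(\kappa|\rho)}}{\varphi_\kappa(t)}\,G_\kappa[A;t]=\Omega\Bigl[\frac{tA}{1-t}\Bigr]\,G_\rho[1+A;t].
\end{equation}
Moreover, $G_\rho[x;t]=x^{|\rho|}$ for a single variable $x$.
\end{lemma}

\begin{proof}
The Hall--Littlewood Cauchy identity \cite[III.4]{Mac} reads $\Omega[AY]=\sum_\rho t^{b(\rho)}G_\rho[A;t]\mathsf P_\rho[Y]$. Put $X=tA/(1-t)$ in \eqref{eq:warnaar}. Then $\mathsf P_\kappa[X]=t^{|\kappa|+b(\kappa)}G_\kappa[A;t]/\varphi_\kappa(t)$, and the right side becomes $\Omega[tA/(1-t)]\,\Omega[(1+A)Y]$. Comparing coefficients of $t^{b(\rho)}\mathsf P_\rho[Y]$ gives \eqref{eq:transfer}. The case $A=0$ gives $G_\rho[1;t]=1$, and homogeneity gives the last claim.
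\end{proof}

For a sequence $\rho=(\rho^i)$ of partitions, put
\[
\mathsf c(\rho;t)=\prod_i\frac{t^{(\rho^i|\rho^i)-(\rho^i|\rho^{i+1})}}{\varphi_{\rho^i}(t)} .
\]
Given arbitrary integers $\psi^i_j$, let $\wt_\psi(\kappa)$ be the weight computed with $\psi^i_j$ in place of $\eps_ij$, and let $\psi(\rho)=\sum_{i,j}\psi^i_j\,m_j(\rho^i)$.

\begin{lemma}\label{lem:split}
We have
\[
\wt_\psi(\kappa)=\sum_{\rho\cup\pi=\kappa}q^{\psi(\pi)-\psi(\rho)}\,\mathsf c(\rho;t)\,\mathsf c(\pi;t^{-1}),
\]
where $\rho\cup\pi=\kappa$ means that $m_j(\rho^i)+m_j(\pi^i)=m_j(\kappa^i)$ for all $i,j$.
\end{lemma}

\begin{proof}
For every integer $p$,
\begin{equation}\label{eq:chisplit}
\chi_p=\frac{q^{-p}}{1-t}+\frac{q^p}{1-t^{-1}},\qquad\text{so}\qquad
B(p,m)=\sum_{m'+m''=m}\frac{q^{p(m''-m')}}{(t;t)_{m'}\,(t^{-1};t^{-1})_{m''}} .
\end{equation}
Apply this to every factor of $\wt_\psi(\kappa)$. The term indexed by $(\rho,\pi)$ has numerator $q$ raised to the power $\psi(\pi)-\psi(\rho)+\mathcal B(\kappa,\rho)-\mathcal B(\kappa,\pi)$, where
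\[
\mathcal B(\kappa,\rho)=\sum_i\Bigl(2(\kappa^i|\rho^i)-(\kappa^{i-1}|\rho^i)-(\kappa^{i+1}|\rho^i)\Bigr).
\]
The form $\mathcal B$ is symmetric and additive under $\cup$, so $\mathcal B(\kappa,\rho)-\mathcal B(\kappa,\pi)=\mathcal B(\rho,\rho)-\mathcal B(\pi,\pi)$. Finally, $q^{\mathcal B(\rho,\rho)}$ is the numerator of $\mathsf c(\rho;t)$.
\end{proof}

Write $\eps(i,i')=\eps_i+\cdots+\eps_{i'}$.

\begin{proposition}\label{prop:signed}
For any twists, the total weight $N$ in shape $(\theta,\omega)$ is the coefficient of $v^\theta u^\omega$ in
\begin{equation}\label{eq:signed}
\Omega\Bigl[\ \sum_{a,b}v_au_b\,\chi_{\eps(1-a,\,b-1)-2}
+\sum_{a<b}\frac{v_b}{v_a}\,\chi_{\eps(1-b,\,-a)-2}
+\sum_{a<b}\frac{u_b}{u_a}\,\chi_{\eps(a,\,b-1)-2}\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Take a variable $x_i$ for each node, and let $J(x;t)=\sum_\rho\mathsf c(\rho;t)\prod_ix_i^{|\rho^i|}$. Put $A_i=x_i(1+A_{i+1})$, with $A_s=0$. Sum over the partitions $\rho^i$ one at a time, from right to left, using \eqref{eq:transfer} and $x_i^{|\rho^i|}G_{\rho^i}[1+A_{i+1};t]=G_{\rho^i}[A_i;t]$. The result is Hua's identity \cite{Hua},
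\[
J(x;t)=\Omega\Bigl[\frac t{1-t}\sum_iA_i\Bigr]=\Omega\Bigl[\frac t{1-t}\sum_{i\le i'}x_i\cdots x_{i'}\Bigr].
\]
By Lemma~\ref{lem:split}, the sum of $N\prod_ix_i^{n_i}$ over all sizes is $J((q^{-\eps_i}x_i)_i;t)\,J((q^{\eps_i}x_i)_i;t^{-1})$. By \eqref{eq:chisplit}, this product equals
\[
\Omega\Bigl[\sum_{i\le i'}x_i\cdots x_{i'}\,\chi_{\eps(i,i')-2}\Bigr].
\]
Now substitute $x_0=v_1u_1$, $x_{-a}=v_{a+1}/v_a$ and $x_a=u_{a+1}/u_a$ for $a\ge1$.
\end{proof}

For a related passage from Hua's identity to fermionic sums, see \cite{Moz}. We will read \eqref{eq:signed} using the values
\[
\chi_0=1,\qquad\chi_{-1}=0,\qquad\chi_{-2}=-1,\qquad\chi_{-3}=-\chi_1 .
\]
Thus intervals of total twist $0$ produce the factors of $\Delta$, intervals of total twist $1$ contribute nothing, and intervals of total twist $-1$ produce the signed factor in Lemma~\ref{lem:extract}.

\subsection{Cancellation}
The basic vanishing statement has a hypothesis at one node only. The twists at the other nodes are arbitrary.

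\begin{lemma}\label{lem:vanish}
Let $j\ge1$, and suppose that some node $i$ satisfies
\[
\eps_ij+d_i\ \le\ -1\ \le\ \eps_i(j+1)+d_i .
\]
Then the configurations of height at most $j$ have total weight zero.
\end{lemma}

\begin{proof}
Let $\xi$ be the partition with $\eps_i(j+1)+d_i+1$ parts equal to $j$ and $-\eps_ij-d_i-1$ parts equal to $j+1$. Both numbers are nonnegative by hypothesis. Then $Q_l(\xi)=\eps_il$ for $l\le j$, and $Q_l(\xi)=|\xi|=-d_i-1$ for $l>j$. Put $\psi^i_l=Q_l(\xi)$, and put $\psi^{i'}_l=\eps_{i'}l$ for $i'\ne i$. Consider
\[
S=\sum_\kappa q^{\,\eps_in_i-(\xi|\kappa^i)}\wt_\psi(\kappa),
\]
where $\kappa^i\vdash n_i$ is arbitrary and the other partitions have parts at most $j$. If $\kappa^i$ also has parts at most $j$, the summand is $\wt(\kappa)$. Otherwise, let $l>j$ be the largest part of $\kappa^i$. The modified vacancy number at $(i,l)$ is $|\xi|+d_i=-1$, so the summand is zero. Hence $S$ is the sum in the statement.

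Expand $S$ by Lemma~\ref{lem:split}, and fix $\rho^{i'}$ and $\pi^{i'}$ for all $i'\ne i$. The powers of $q$ involving $\xi$ combine to
\[
q^{-(\xi|\rho^i)-(\xi|\pi^i)}\,q^{(\xi|\pi^i)-(\xi|\rho^i)}=t^{-(\xi|\rho^i)} .
\]
Put $\rho^*=\rho^{i-1}\cup\rho^{i+1}\cup\xi$ and $\pi^*=\pi^{i-1}\cup\pi^{i+1}$. Up to a constant factor, the remaining sum over $\rho^i,\pi^i$ is the coefficient of $x^{n_i}$ in
\[
F(x)=\Bigl(\sum_\alpha\frac{t^{(\alpha|\alpha)-(\alpha|\rho^*)}}{\varphi_\alpha(t)}\,x^{|\alpha|}\Bigr)
\Bigl(\sum_\beta\frac{t^{-(\beta|\beta)+(\beta|\pi^*)}}{\varphi_\beta(t^{-1})}\,x^{|\beta|}\Bigr).
\]
Since $\frac t{1-t}+\frac{t^{-1}}{1-t^{-1}}=-1$, Lemma~\ref{lem:transfer} gives
\[
F(x)=(1-x)\,G_{\rho^*}[1+x;t]\,G_{\pi^*}[1+x;t^{-1}].
\]
A homogeneous symmetric function $f$ of degree $d$ satisfies $x^df[1+x^{-1}]=f[1+x]$. Therefore $x^DF(1/x)=-F(x)$, where
\[
D=1+|\rho^*|+|\pi^*|=1+|\xi|+n_{i-1}+n_{i+1}=2n_i .
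\]
It follows that the coefficient of $x^{n_i}$ in $F$ is zero.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $k\ge0$, and let $I$ be a set of nodes with $\eps_i(k+1)+d_i\ge-1$ for all $i\in I$. The total weight of the configurations of height at most $k$ does not change if we keep only those with $P^i_j\ge0$ for all $i\in I$ and $1\le j\le k$.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of configurations of height at most $k$ with $P^i_l\ge0$ for all $i\in I$ and $j<l\le k$. It suffices to show that $S_j\setminus S_{j-1}$ has total weight zero for $1\le j\le k$.

Put two configurations in the same class if, at every node, they have the same parts larger than $j$. Since $Q_l(\kappa^i)=n_i-\sum_a\max(\kappa^i_a-l,0)$, all vacancy numbers $P^i_l$ with $l\ge j$ are constant on a class. So $S_j\setminus S_{j-1}$ is a union of classes. On each of them, some $i\in I$ has $P^i_j\le-1\le P^i_{j+1}$; for $j=k$ the second inequality is our hypothesis.

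Fix such a class, and let $o_i$ be the number of parts larger than $j$ at node $i$. Deleting these parts identifies the class with the set of all configurations of height at most $j$, for smaller sizes and the twists $\eps_i+o_{i-1}-2o_i+o_{i+1}$. This preserves $P^i_l$ for $l\le j+1$. The factors of the weight coming from the deleted parts are constant on the class. So Lemma~\ref{lem:vanish} applies.
\end{proof}

Call the sizes and twists \emph{regular} if $\eps_i\ge-1$ for all $i$, and $d_i\ge0$ whenever $\eps_i=0$. Call a configuration \emph{weakly admissible} if it is admissible at every node with $\eps_i\ge0$. Observe that
\[
P^i_{j+1}-2P^i_j+P^i_{j-1}=2m_j(\kappa^i)-m_j(\kappa^{i-1})-m_j(\kappa^{i+1}),
\]
so $P^i_j$ is concave in $j$ away from the parts of $\kappa^i$. Since $P^i_0=0$, we obtain the following standard fact. If $\kappa$ has height at most $k$ and $\eps_ik+d_i\ge0$, then
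\begin{equation}\label{eq:concave}
\kappa\text{ is admissible at }i\iff P^i_j\ge0\text{ for all }0\le j\le k .
\end{equation}
Taking $k$ large, we see that for regular data a weakly admissible configuration has $P^i_j\ge0$ for all $j\ge0$ whenever $\eps_i\ge0$.

\begin{theorem}\label{thm:positive}
Suppose the sizes and twists are regular.
\begin{enumerate}
\item[(a)] $N$ is the total weight of the weakly admissible configurations.
\item[(b)] Suppose there is $k\ge0$ such that every weakly admissible configuration has height at most $k$, and $d_i\ge k$ whenever $\eps_i=-1$. Then $N$ is the total weight of the admissible configurations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=\{i:\eps_i\ge0\}$. For (a), apply Lemma~\ref{lem:descent} and \eqref{eq:concave} with $k$ sufficiently large.

For (b), we may assume that a weakly admissible configuration exists, since otherwise both sums vanish. Its vacancy numbers at $j=k$ show that $\eps_ik+d_i\ge0$ for $i\in I$. The same inequality holds for $i\notin I$ by hypothesis. Hence $\eps_i(k+1)+d_i\ge-1$ at every node. By (a), \eqref{eq:concave} and Lemma~\ref{lem:descent} for the set $I$, the sum $N$ is the total weight of all configurations of height at most $k$. Now apply Lemma~\ref{lem:descent} and \eqref{eq:concave} to the set of all nodes.
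\end{proof}

The hypothesis of (b) will be checked with the following bound.

\begin{lemma}\label{lem:height}
Let $\kappa$ be a weakly admissible configuration of shape $(\theta,\omega)$, with regular data. For $i\ge0$, let $L_i$ be the largest part of $\kappa^i,\kappa^{i+1},\ldots$, or $0$ if there is none. For each node $i\ge1$ with $\eps_i\ge0$,
\[
L_{i-1}\le(1+\eps_i)L_i+\omega_i-\omega_{i+1}.
\]
In particular, $L_i\le\omega_{i+1}$ if all twists to the right of $i$ vanish. The mirror statements hold for the nodes $i\le0$ and $\theta$.
\end{lemma}

\begin{proof}
Take $j=L_i$. Then
\[
0\le P^i_j=\eps_ij+d_i-\bigl(n_{i-1}-Q_j(\kappa^{i-1})\bigr)\le\eps_ij+d_i-(L_{i-1}-j).
\]
The second claim follows by descending induction from $L_{s-1}\le n_{s-1}=\omega_s$.
\end{proof}

\begin{example}\label{ex:KR}
Take the shape $(\tau,(|\tau|))$ for a partition $\tau$, with $\eps_0=p+2$ and $p\ge-1$. Then \eqref{eq:signed} is $\Delta(v)\Omega[u_1V\chi_p]$, where $V=\sum_av_a$. So $s_\tau[\chi_p]$ is the total weight of the admissible configurations. This is the known Gaussian expansion of a principal specialization \cite{KR,GOS,Kir}, and for one-row $\tau$ it is the KOH identity.
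\end{example}

\section{The Kronecker case}

\subsection{Marked forests with a tail}

\begin{definition}
Let $\theta,\eta,\sigma$ be partitions, and put $m=|\theta|-|\eta|$ and $h=\max(\ell(\sigma),1)$. Consider configurations of shape $(\theta,\omega)$, where
\[
\omega=(m-|\sigma|,\ \sigma_1,\ldots,\sigma_h,\ \eta_1,\eta_2,\ldots),\qquad \eps_0=3,\quad\eps_1=-1,\quad\eps_{h+1}=1 .
\]
Here $\eta$ contributes at least one entry, by our convention on empty partitions. Let $\mathcal K(\theta,\eta,\sigma;M)$ be the set of pairs consisting of an admissible configuration $\kappa$ and a marked forest of value $M$ on the list of types $(P^i_j,m_j(\kappa^i))$ with $m_j(\kappa^i)>0$.
\end{definition}

\begin{proposition}\label{prop:K}
Suppose that $m-|\sigma|-\sigma_1\ge\max(\theta_1,\ \eta_1+\sigma_1)$. Then the coefficient of $w^ms_\theta[V]s_\eta[\bar W]s_\sigma[Z]$ in
\[
\Phi=\Omega\bigl[\chi_1V(w+\bar W)+wVZ-\chi_1Z-\bar W/w\bigr]
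\]
equals $\sum_{M\ge0}|\mathcal K(\theta,\eta,\sigma;M)|\,\chi_M$.
\end{proposition}

\begin{proof}
In \eqref{eq:signed}, put $u=(w,\,wz_1,\ldots,wz_h,\,\bar w_1,\bar w_2,\ldots)$, so that $u^\omega=w^mz^\sigma\bar w^\eta$. The monomials that occur have the following coefficients, where $a<b$ in the last column.
\[
\begin{array}{c|ccccc}
\text{monomial}& v_aw,\ v_a\bar w_b & v_awz_b & z_b & \bar w_b/(wz_a) & \bar w_b/w,\ v_b/v_a,\ z_b/z_a,\ \bar w_b/\bar w_a\\ \hline
\text{total twist}&3&2&-1&1&0\\
\text{coefficient}&\chi_1&1&-\chi_1&0&-1
\end{array}
\]
So \eqref{eq:signed} equals $\Delta(v)\Delta(\bar w)\Delta(z)\,\Phi$, and the coefficient we want is $N$.

The data are regular because $\theta,\eta,\sigma$ are partitions. Let $\kappa$ be weakly admissible. By Lemma~\ref{lem:height}, its parts at the nodes $i\le0$ are at most $\theta_1$. On the right, the same lemma gives successively
\[
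L_{h+1}\le\eta_1,\qquad L_h\le2\eta_1+\sigma_h-\eta_1=\eta_1+\sigma_h,\qquad L_i\le\eta_1+\sigma_i\quad(i=h-1,\ldots,1).
\]
So the height of $\kappa$ is at most $\max(\theta_1,\eta_1+\sigma_1)$. By hypothesis this is at most $d_1=m-|\sigma|-\sigma_1$. Apply Theorem~\ref{thm:positive}(b) with $k=d_1$, and then Lemma~\ref{lem:PPS}.
\end{proof}

\subsection{Marked forests and Kronecker coefficients}

\begin{theorem}\label{thm:kron}
Let $\lambda,\mu,\nu\vdash n$ satisfy \eqref{eq:gap}, where $\tau$ is the tail of $\nu$. Then
\begin{equation}\label{eq:kron}
g(\lambda,\mu,\nu)=\sum g(\alpha,\beta,\gamma)\;c^\lambda_{\alpha\theta}\,c^{\bar\mu}_{\beta\eta}\,c^\tau_{\gamma\sigma}\;\bigl|\mathcal K(\theta,\eta,\sigma;\nu_1-\nu_2)\bigr|,
\end{equation}
summed over partitions $\alpha,\beta,\gamma,\theta,\eta,\sigma$ with $|\alpha|=|\beta|=|\gamma|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extract} and \eqref{eq:firstrow}, $g(\lambda,\mu,\nu)$ is the multiplicity of $\chi_{\nu_1-\nu_2}$ in the coefficient of $w^{\mu_1}s_\lambda[V]s_{\bar\mu}[\bar W]s_\tau[Z]$ in
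\[
\Omega\bigl[V(w+\bar W)(\chi_1+Z)-\chi_1Z-\bar W/w\bigr]=\Omega[V\bar WZ]\cdot\Phi .
\]
Expand the first factor by \eqref{eq:cauchy}, expand the coefficient of $w^{\mu_1}$ in $\Phi$ in Schur functions, and multiply by the Littlewood--Richardson rule. Every term that contributes has $\theta\subseteq\lambda$, $\eta\subseteq\bar\mu$, $\sigma\subseteq\tau$ and $|\theta|-|\eta|=\mu_1$. By \eqref{eq:gap},
\[
\mu_1-|\sigma|-\sigma_1\ge\max(\lambda_1,\ \mu_2+\tau_1)\ge\max(\theta_1,\ \eta_1+\sigma_1).
\]
So Proposition~\ref{prop:K} applies to every such term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-kron}]
When the tail is empty, \eqref{eq:kron} has a single term. Thus
\begin{equation}\label{eq:tworow}
g(\alpha,\beta,\gamma)=|\mathcal K(\alpha,\bar\beta,\varnothing;\gamma_1-\gamma_2)|\qquad\text{if }\ell(\gamma)\le2\text{ and }\beta_1\ge\alpha_1 ,
\end{equation}
and if $\alpha_1>\beta_1$ we exchange $\alpha$ and $\beta$. In \eqref{eq:kron} we have $\gamma\subseteq\tau$. If $\ell(\nu)\le4$, then $\ell(\gamma)\le2$ and we substitute \eqref{eq:tworow}. If $\nu_3\le2$, then $\ell(\gamma')\le2$ and we first use $g(\alpha,\beta,\gamma)=g(\alpha',\beta,\gamma')$. Every factor in \eqref{eq:kron} now counts Littlewood--Richardson tableaux or marked forests.
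\end{proof}

\begin{corollary}\label{cor:sharpP}
Computing $g(\lambda,\mu,\nu)$ is in $\SP$ on the triples which satisfy \eqref{eq:gap} and one of the following conditions:
\begin{enumerate}
\item[(i)] one of $\tau,\bar\mu$ has at most two rows, has at most two columns, or is a hook;
\item[(ii)] $|\tau|\le(\log n)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The tableaux, configurations and marked forests in \eqref{eq:kron} have polynomial size, by Remark~\ref{rem:size}, and their defining conditions can be checked in polynomial time. It remains to count $g(\alpha,\beta,\gamma)$, where $\beta\subseteq\bar\mu$ and $\gamma\subseteq\tau$. In case (i), use the symmetries of $g$ together with \eqref{eq:tworow} or Blasiak's hook rule \cite{Bla}. In case (ii), the Murnaghan--Nakayama rule computes the character table of $S_{|\gamma|}$ in time $e^{O(\sqrt{|\gamma|})}=n^{O(1)}$.
\end{proof}

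\begin{example}
Let $\lambda=(2,2,1)$, $\mu=(4,1)$ and $\tau=(1)$, so that \eqref{eq:gap} holds. The term with $\sigma=(1)$ has $\theta=\lambda$, $\omega=(3,1,1)$ and twists $(0,0,3,-1,1)$. Its only admissible configuration is
\[
(\kappa^{-2},\ldots,\kappa^2)=\bigl((1),\,(2,1),\,(2,2,1),\,(2),\,(1)\bigr),
\]
of weight $B(1,2)=\chi_2$. The terms with $\sigma=\varnothing$ have $\theta=(2,2)$ and $\theta=(2,1,1)$, and contribute $\chi_0$ and $0$. Hence $g(\lambda,\mu,(3,1,1))=g(\lambda,\mu,(2,2,1))=1$.
\end{example}

\begin{proposition}\label{prop:generic}
Let $\nu\vdash n$ vary with $n$ so that $|\tau|=o(\sqrt n)$. For independent uniformly random $\lambda,\mu\vdash n$, the probability that \eqref{eq:gap} holds for $(\lambda,\mu)$ or for $(\mu,\lambda)$ tends to $1$.
\end{proposition}

\begin{proof}
Let $D=3|\tau|$. Exactly $p(n-D)$ partitions of $n$ have their first two parts differing by at least $D$, and $p(n-D)\sim p(n)$ by the Hardy--Ramanujan formula. After centering, $\lambda_1/\sqrt n$ converges in law to a continuous distribution \cite{EL}. So $|\lambda_1-\mu_1|\ge D$ with probability tending to $1$.
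\end{proof}

\begin{remark}\label{rem:sharp}
For three-row $\nu$, condition \eqref{eq:gap} reads $\mu_1-\lambda_1\ge2\nu_3$ and $\mu_1-\mu_2\ge3\nu_3$. Dvir \cite{Dvi} proved that if $\zeta=\lambda\cap\nu$ has size $\mu_1$, then $g(\lambda,\mu,\nu)=\langle s_{\lambda/\zeta}*s_{\nu/\zeta},s_{\bar\mu}\rangle$, where $*$ is the Kronecker product. So for \emph{any} triple with $\ell(\nu)\le3$ and any $K\ge n$,
\[
g(\lambda,\mu,\nu)=g\bigl((K,K,K,\lambda),\ (3K,\mu),\ \nu+(K,K,K)\bigr).
\]
On the right, the two gaps are $2K$ and $3K-\mu_1$, and the third row has length $K+\nu_3$. Taking $K$ of order $n/\epsilon$, we see that a $\SP$ rule valid with constants $2-\epsilon$ and $3-\epsilon$, for some fixed $\epsilon>0$, would put all three-row Kronecker coefficients in $\SP$.
\end{remark}

\section{The plethysm case}

When the tail is a column, the nodes inserted for it can be evaluated outright, so no gap condition is needed. For $n\ge1$, write $\omega(n,c)=(n-c,1^c)$ if $c\ge1$, and $\omega(n,0)=(n,0)$.

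\begin{lemma}\label{lem:column}
Consider regular data with $\omega=\omega(n,c)$, $\eps_1=-1$ and $\eps_i=0$ for $i\ge2$. In a weakly admissible configuration, $\kappa^i=(1^{c+1-i})$ for $1\le i\le c$. These partitions are admissible at the nodes $i\ge2$, whatever the remaining partitions are. They give $Q_j(\kappa^1)=c$ for $j\ge1$, and their total contribution to the weight is
\[
B(\ell-2-c,\,c)=e_c[\chi_{\ell-3}],\qquad\text{where }\ell=\ell(\kappa^0).
\]
This factor is $(-1)^c$ if $\ell=1$, and is zero if $2\le\ell<c+2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:height} gives $L_1\le1$, which determines the partitions. Then $P^i_1=0$ for $2\le i\le c$, and $P^1_1=-1+\ell-2c+(c-1)$ if $c\ge1$. The last sentence holds because $\chi_{-2}=-1$, while $\chi_{\ell-3}$ is a sum of $\ell-2$ monomials for $\ell\ge2$.
\end{proof}

\subsection{A hook plus a row}

\begin{definition}
For $\mu\vdash n\ge1$ and $k,c\ge0$, let $\mathcal A(\mu,k,c)$ be the set of admissible configurations of shape $(\mu,\omega(n,c))$, with twists $\eps_0=k+2$ and $\eps_1=-1$, such that $\ell(\kappa^0)\ge2$. Put
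\[
D_{\mu,k}=\sum_{c\ge0}y^c\sum_{\kappa\in\mathcal A(\mu,k,c)}\wt(\kappa),\qquad D_{\varnothing,k}=0 .
\]
Let $\delta_\mu=1$ if $\ell(\mu)\le1$, and $\delta_\mu=0$ otherwise.
\end{definition}

Admissibility at node $1$ forces $c\le n-2$. So $D_{\mu,k}$ is a polynomial in $y$ whose coefficients are Gaussian sums.

\begin{proposition}\label{prop:onerow}
For every partition $\mu$ and every $k\ge0$,
\[
s_\mu\{H_k\}=\delta_\mu H_{k|\mu|}+\Lambda(y)\,D_{\mu,k}.
\]
\end{proposition}

\begin{proof}
The case $\mu=\varnothing$ is clear, so let $\mu\vdash n\ge1$. Let $N_c$ be the total weight of all configurations with the above shape and twists. Putting $u=(1,z_1,z_2,\ldots)$ in \eqref{eq:signed} shows that $N_c$ is the coefficient of $s_{(1^c)}[Z]$ in
$s_\mu[\chi_k+Z\chi_{k-1}]\,\Omega[-\chi_1Z]$. Therefore
\[
\sum_{c\ge0}N_cy^c=s_\mu\{H_k\}/\Lambda(y).
\]
Compute $N_c$ by Theorem~\ref{thm:positive}(a). By Lemma~\ref{lem:column}, a weakly admissible configuration with $\ell(\kappa^0)\ge2$ is either admissible or of weight zero. These configurations contribute $D_{\mu,k}$.

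If $\kappa^0=(n)$, then $n\le\mu_1$ by Lemma~\ref{lem:height}, so $\mu=(n)$. In that case there is one such configuration for each $c$, of weight $(-1)^c\chi_{nk+c}$. The recurrence $\chi_{a+1}+\chi_{a-1}=\chi_1\chi_a$ gives $\Lambda(y)\sum_c(-y)^c\chi_{nk+c}=H_{nk}$, which completes the proof.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main-pleth}]\label{thm:pleth}
Let $\mu\vdash n$, and let $\lambda=(\lambda_1,\lambda_2,1^c)\vdash n|\nu|$ with $\lambda_2\ge1$. Then $a^\lambda_{\mu\nu}$ is the number of marked forests of value $\lambda_1-\lambda_2$ of the coefficient of $y^c$ in the polynomial $D$ defined as follows.
\begin{enumerate}
\item[(i)] If $\nu_3\ge2$, then $D=0$.
\item[(ii)] If $\nu=(k)$, then $D=D_{\mu,k}$.
\item[(iii)] If $\nu=(\nu_1,\nu_2,1^d)$ with $\nu_2\ge1$, put $k=\nu_1-\nu_2$. Let $\mu^*$ be $\mu$ for even $d$ and $\mu'$ for odd $d$. Then
\[
D=y^{nd}\Bigl(R+\sum_{\alpha,\beta}c^{\mu^*}_{\alpha\beta'}\,y^{|\beta|}E_{\alpha\beta}\Bigr).
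\]
Here $R=y^i\chi_{nk+i}$ if $\mu^*$ is the hook $(n-i,1^i)$, and $R=0$ if $\mu^*$ is not a hook. With $A=k|\alpha|$ and $A'=(k+1)|\beta|$,
\[
E_{\alpha\beta}=\delta_\alpha\delta_\beta\,\chi_{A-1}\chi_{A'-1}+\delta_\alpha H_AD_{\beta,k+1}+\delta_\beta H_{A'}D_{\alpha,k}+\Lambda(y)D_{\alpha,k}D_{\beta,k+1}.
\]
\end{enumerate}
\end{theorem}

In (iii), we multiply out using $\Lambda(y)=1+\chi_1y+y^2$ and $\chi_a=B(a,1)$, and drop the terms containing $\chi_{-1}=0$. Each coefficient of $D$ is then a Gaussian sum. Apart from the term $R$, an index consists of a Littlewood--Richardson tableau, at most two admissible configurations, and a choice among boundedly many terms.

\begin{proof}
Put $K=n|\nu|$. By \eqref{eq:BR1},
\[
s_\mu\{s_\nu\{\chi_1+y\}\}=a^{(K)}_{\mu\nu}H_K+\Lambda(y)\sum_{\lambda=(\lambda_1,\lambda_2,1^c),\ \lambda_2\ge1}a^\lambda_{\mu\nu}\,y^c\chi_{\lambda_1-\lambda_2}.
\]
At $y=-q$ we have $\Lambda(y)=0$ and $H_K=q^{-K}\ne0$. Also, $c$ and $\lambda_1-\lambda_2$ determine $\lambda$. By Lemma~\ref{lem:PPS}, it therefore suffices to show that the left side is $\Lambda(y)D$ plus an integer multiple of $H_K$. In case (i) the left side vanishes, and case (ii) is Proposition~\ref{prop:onerow}.

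For (iii), the Clebsch--Gordan rule gives, for $k,A,A'\ge0$,
\[
\Lambda(y)\chi_k=H_k+yH_{k+1},\qquad H_AH_{A'}=H_{A+A'}+\Lambda(y)\chi_{A-1}\chi_{A'-1}.
\]
By \eqref{eq:BR1} and the first identity, $s_\nu\{\chi_1+y\}=y^d(H_k+yH_{k+1})$. So the left side equals
\[
y^{nd}\sum_{\alpha,\beta}c^{\mu^*}_{\alpha\beta'}\,y^{|\beta|}\,s_\alpha\{H_k\}\,s_\beta\{H_{k+1}\}.
\]
By Proposition~\ref{prop:onerow} and the second identity,
\[
s_\alpha\{H_k\}\,s_\beta\{H_{k+1}\}=\delta_\alpha\delta_\beta H_{A+A'}+\Lambda(y)E_{\alpha\beta}.
\]
The terms without a factor $\Lambda(y)$ add up to $y^{nd}\sum_{j=0}^n\langle h_{n-j}e_j,s_{\mu^*}\rangle\,y^jH_{nk+j}$. By Pieri's rule, this vanishes unless $\mu^*=(n-i,1^i)$, and then only $j=i$ and $j=i+1$ contribute. Their sum is $y^{nd+i}(H_{nk+i}+yH_{nk+i+1})=y^{nd}\Lambda(y)R$.
\end{proof}

\begin{example}
Let $\mu=(1,1)$ and $\nu=(2,1)$, so $k=1$ and $R=y\chi_3$. The pairs $(\alpha,\beta)=((1,1),\varnothing)$, $((1),(1))$ and $(\varnothing,(2))$ contribute $\chi_0$, $y\chi_1$ and $y^2\chi_0$. This agrees with $e_2[s_{21}]=s_{411}+s_{33}+s_{321}+s_{2211}$.
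\end{example}

\subsection{Durfee square of size two}
When $\mu=(n)$, the nodes on the left are free to carry a second column. This gives a direct generalization of the KOH identity.

\begin{theorem}[Theorem~\ref{thm:main-durfee}]\label{thm:durfee}
Let $n,k\ge1$, and let $\tau$ be a partition with $\tau_1\le2$. Then
\begin{equation}\label{eq:durfee}
\sum_{\substack{\lambda=(\lambda_1,\lambda_2,\tau)\vdash nk\\ \lambda_2\ge2}}a^\lambda_{(n),(k)}\,\chi_{\lambda_1-\lambda_2}
=\sum_\kappa s_\tau[\chi_{\ell(\kappa)-3}]\prod_{j\ge1}B\bigl((k+2)j-2Q_j(\kappa)+|\tau|,\ m_j(\kappa)\bigr).
\end{equation}
The sum on the right is over $\kappa\vdash n$ with $\ell(\kappa)\ge2$ such that $(k+2)j-2Q_j(\kappa)+|\tau|\ge0$ for every part $j$ of $\kappa$. By Example~\ref{ex:KR} it is a Gaussian sum, and $a^\lambda_{(n),(k)}$ is the number of its marked forests of value $\lambda_1-\lambda_2$.
\end{theorem}

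\begin{proof}
Let $N_{c,c'}$ be the total weight in shape $(\omega(n,c'),\omega(n,c))$, with $\eps_0=k+2$ and $\eps_{\pm1}=-1$. By \eqref{eq:signed}, it is the coefficient of $s_{(1^c)}[Z]s_{(1^{c'})}[Z']$ in
\[
h_n\bigl[\chi_k+(Z+Z')\chi_{k-1}+ZZ'\chi_{k-2}\bigr]\,\Omega[-\chi_1(Z+Z')].
\]
Put $U=\chi_1+y_1+y_2$. Since $h_k\{U\}=\chi_k+(y_1+y_2)\chi_{k-1}+y_1y_2\chi_{k-2}$, we get
\begin{equation}\label{eq:twocol}
\sum_{c,c'\ge0}N_{c,c'}\,y_1^cy_2^{c'}=\frac{h_n\{h_k\{U\}\}}{\Lambda(y_1)\Lambda(y_2)} .
\end{equation}
Apply Theorem~\ref{thm:positive}(a), and Lemma~\ref{lem:column} on both sides of node $0$. Writing $\kappa=\kappa^0$, we obtain
\[
N_{c,c'}=\sum_{\kappa\vdash n}e_c[\chi_{\ell(\kappa)-3}]\,e_{c'}[\chi_{\ell(\kappa)-3}]\;\Pi_{c+c'}(\kappa),
\]
where $\Pi_d(\kappa)=\prod_jB((k+2)j-2Q_j(\kappa)+d,\,m_j(\kappa))$ if the first argument is nonnegative at every part $j$ of $\kappa$, and $\Pi_d(\kappa)=0$ otherwise.

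The term $\kappa=(n)$ is $(-1)^{c+c'}\chi_{nk+c+c'}$, which depends on $n$ and $k$ only through $nk$. By \eqref{eq:twocol} with $(1,nk)$ in place of $(n,k)$, these terms sum to $h_{nk}\{U\}/(\Lambda(y_1)\Lambda(y_2))$. For the other terms, the dual Cauchy identity gives
\[
\sum_{c+c'=d}y_1^cy_2^{c'}e_c\,e_{c'}=\sum_{\tau\vdash d,\ \tau_1\le2}s_{\tau'}(y_1,y_2)\,s_\tau .
\]
Hence the right side of \eqref{eq:durfee} is the coefficient of $s_{\tau'}(y_1,y_2)$ in
\[
\frac{h_n\{h_k\{U\}\}-h_{nk}\{U\}}{\Lambda(y_1)\Lambda(y_2)} .
\]
Finally, $h_n\{h_k\{1+y\}\}=1+y$, so $h_n[h_k]-h_{nk}$ contains no hook. By \eqref{eq:BR2}, the same coefficient is the left side of \eqref{eq:durfee}.
\end{proof}

\begin{example}
Let $n=4$ and $k=3$. For $\tau=(2)$, only $\kappa=(2,1,1)$ contributes, giving $B(1,2)B(4,1)=\chi_6+\chi_4+\chi_2$. These are the constituents $s_{822}$, $s_{732}$ and $s_{642}$ of $h_4[h_3]$. For $\tau=(2,1)$, only $\kappa=(1^4)$ contributes, giving $s_{21}[\chi_1]B(0,4)=\chi_1$. This is the constituent $s_{5421}$.
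\end{example}

\end{document}
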